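\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[papersize={8.5in,11in}]{geometry}
\renewcommand{\vec}[1]{\boldsymbol{\mathrm{#1}}}
\begin{document}
\title{Deflection of Light and Lensing in Modified Gravity (MOG)\\ from a Vector Field with Positive Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A massive vector field, with its mass term centered on the unit normal of a preferred foliation, generates the potential of modified gravity (MOG) in the metric itself. Matter and light follow geodesics of one metric, and the MOG parameters $\alpha$ and $\mu$ are universal constants. The deflection of light by a point mass is $(4G_NM/b)[1+\alpha-\alpha\mu b\,{\rm K}_1(\mu b)]$. It agrees with general relativity to about one part in $10^{22}$ at the solar limb and is enhanced by $1+\alpha$ at large impact parameter. Lensing and dynamical masses coincide on all scales. For isolated systems obeying standard energy conditions, we prove that the full nonlinear theory has only the five degrees of freedom of a graviton and a massive vector, and that its energy is nonnegative. The linearized equations are solved for an arbitrary source, and there is no dipole radiation at this order. This replaces the conformal screening proposed for MOG, which does not act on light rays.
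\end{abstract}

\section{Introduction}

The Scalar-Tensor-Vector (STVG) theory, also called modified gravity (MOG)~\cite{Moffat06}, gives slowly moving matter the potential
\begin{equation}
\label{MOGpot}
\Phi_{\rm MOG}(\vec x)=-G_N\int d^3x'\frac{\rho(\vec x')}{|\vec x-\vec x'|}\Big[1+\alpha-\alpha e^{-\mu|\vec x-\vec x'|}\Big].
\end{equation}
This law has been fitted to galaxies and clusters with $\alpha=8.89$ and $\mu=0.042\,{\rm kpc}^{-1}$~\cite{MR}, the values we use for numerical estimates. The Yukawa term is a force on matter that light does not feel, so the Sun would bend light $1+\alpha$ times too strongly. Moffat~\cite{Moffat14} proposed a conformal screening of the gravitational constant to restore the prediction of general relativity (GR) for the Sun while keeping the enhancement for galaxies. We show in Section 3 that a conformal coupling does not produce this screening.

Rahvar and Moffat~\cite{RM} later coupled the vector field to light through a term containing the wave vector of the ray. Their deflection at small impact parameter is still $1+\alpha/2$ times that of GR, and agreement for the Sun relies on an empirical dependence of $\alpha$ on the source mass. Recent work~\cite{Moffat26} uses a scale-dependent coupling $G_N[1+\alpha\mu^2/(k^2/a^2+\mu^2)]$ in the Poisson equation, requires $G\simeq G_N$ at nucleosynthesis, and leaves the gravitational slip and the lensing potential to be computed.

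We give a different covariant action, with no parameters beyond those of GR except $\alpha$ and $\mu$, from which all of the desired behavior follows. Both metric potentials equal (\ref{MOGpot}), and they follow a moving source. The Friedmann equation contains $G_N$, and the scale-dependent coupling is derived. The corrections to Einstein's equations in and around a static star are bounded to all orders in the field strength. The theory has five degrees of freedom and nonnegative energy for every $\alpha>0$. We know of no earlier action with these properties together.

The closest work is that of Armendariz-Picon and Diez-Tejedor~\cite{AD}, on a vector field with a timelike expectation value. For a Maxwell kinetic term, their static linear equations give the same response as ours. In that model, however, the density responsible for the effect is frozen at linear order and is set by initial data~\cite{BFK}, so it cannot follow a moving galaxy. Such models also admit data of negative energy~\cite{BGPV}, and adding a squared divergence to the kinetic term makes them unstable~\cite{AD}. Our construction removes both obstacles. It borrows the renormalization of $G$ by a unit timelike vector~\cite{CL}, which also underlies relativistic versions of modified Newtonian dynamics~\cite{BM}, and the covariant description of a preferred foliation~\cite{BPS}. The foliation is kept from propagating as in Ho\v{r}ava gravity at its kinetic conformal point~\cite{BRS} and in minimally modified gravity~\cite{MMG}.

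\section{Field Equations}

We set $c=1$ and use the signature $(-,+,+,+)$. A scalar $\tau$ with timelike gradient defines
\begin{equation}
n_\mu=-N\nabla_\mu\tau,\quad N=(-\nabla_\mu\tau\nabla^\mu\tau)^{-1/2},\quad h_{\mu\nu}=g_{\mu\nu}+n_\mu n_\nu,\quad K=\nabla_\mu n^\mu .
\end{equation}
We write $D_\mu$ for the covariant derivative on the slices of constant $\tau$. The action is $S=S_G+S_\phi+S_M$. The gravitational part contains two auxiliary fields $\theta$ and $\nu^\mu$:
\begin{equation}
\label{SG}
S_G=\frac{1}{16\pi G_N}\int d^4x\sqrt{-g}\Big[R-2\Lambda+\frac23(K-\theta)^2+\nu^\mu D_\mu\theta\Big].
\end{equation}
The vector part is
\begin{equation}
\label{Sphi}
S_\phi=-\frac{\sigma}{16\pi G_N}\int d^4x\sqrt{-g}\Big[B_{\mu\nu}B^{\mu\nu}+2m^2w_\mu w^\mu\Big],\qquad w_\mu=\phi_\mu-n_\mu,
\end{equation}
where $B_{\mu\nu}=\partial_\mu\phi_\nu-\partial_\nu\phi_\mu$. All matter, including the electromagnetic field, is minimally coupled to $g_{\mu\nu}$ alone, so the weak equivalence principle is exact. The constants are
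\begin{equation}
\label{params}
\sigma=\frac{\alpha}{1+\alpha},\qquad m^2=(1+\alpha)\mu^2 .
\end{equation}
Thus $0<\sigma<1$, $\sigma m^2=\alpha\mu^2$ and $(1-\sigma)m^2=\mu^2$. We also define
\begin{equation}
w_\mu=s\,n_\mu+v_\mu,\quad n^\mu v_\mu=0,\qquad E_\mu=n^\nu B_{\nu\mu},\qquad \chi=\frac23(\theta-K).
\end{equation}

Varying $\nu^\mu$ gives $\theta=\theta(\tau)$. Varying $\theta$ gives $\nabla_\mu(h^\mu{}_\nu\nu^\nu)=2\chi$, the only one of these equations in which $\nu^\mu$ appears. The vector equation is
\begin{equation}
\label{Proca}
\nabla_\nu B^{\nu\mu}=m^2w^\mu,
\end{equation}
and its normal component is Gauss's law, $D_iE^i=m^2s$. Under a variation of the metric,
\begin{equation}
\delta n_\mu=\frac12n_\mu n_\alpha n_\beta\,\delta g^{\alpha\beta},\qquad
\delta K=\nabla_\mu\delta n^\mu-\frac12n^\mu\nabla_\mu(g_{\alpha\beta}\delta g^{\alpha\beta}).
\end{equation}
The last term of (\ref{SG}) does not contribute, because it vanishes for every metric when $\theta=\theta(\tau)$. We obtain
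\begin{equation}
\label{Einstein}
G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi G_NT_{\mu\nu}+\Theta_{\mu\nu},
\end{equation}
where $T_{\mu\nu}$ is the matter stress tensor and
\begin{align}
\label{Theta}
\Theta_{\mu\nu}={}&2\sigma\Big(B_{\mu\alpha}B_\nu{}^\alpha-\frac14g_{\mu\nu}B_{\alpha\beta}B^{\alpha\beta}\Big)
+2\sigma m^2\Big(s\,n_\mu n_\nu+w_\mu w_\nu-\frac12g_{\mu\nu}w_\alpha w^\alpha\Big)\nonumber\\
&+h_{\mu\nu}n^\alpha\nabla_\alpha\chi-2n_{(\mu}D_{\nu)}\chi+\Big(\chi\theta-\frac34\chi^2\Big)g_{\mu\nu}.
\end{align}
The equation for $\tau$ follows from the others by general covariance. For $\mu=0$, any solution of GR with a constant mean curvature foliation is an exact solution with $B_{\mu\nu}=0$ and $\chi=0$.

\section{Conformal Metric Coupling and Photon Paths}

In Ref.~\cite{Moffat14}, light is coupled to $\tilde g_{\mu\nu}=A^2g_{\mu\nu}$, where $A$ depends on a chameleon-like scalar. The coupling is taken to multiply the deflection angle by a density-dependent factor $C$. In four dimensions, however, $\sqrt{-\tilde g}\,\tilde g^{\mu\alpha}\tilde g^{\nu\beta}=\sqrt{-g}\,g^{\mu\alpha}g^{\nu\beta}$, so $A$ drops out of the Maxwell action. Likewise, for a null vector,
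\begin{equation}
k^\nu\tilde\nabla_\nu k^\mu=k^\nu\nabla_\nu k^\mu+2(k^\nu\partial_\nu\ln A)k^\mu ,
\end{equation}
and the last term only changes the parameter along the ray. The two metrics have the same light rays for every $A$. The factor $C$ is therefore an additional assumption.

Without it, and with constant $\alpha$, light in STVG responds to the potential $-G_N(1+\alpha)M/r$ while the planets respond to $-G_NM/r$. This mimics a post-Newtonian parameter $\gamma=1+2\alpha$. The Cassini result $\gamma-1=(2.1\pm2.3)\times10^{-5}$~\cite{Cassini} then requires $\alpha\lesssim3\times10^{-5}$.

In the Einstein frame, weak deflection is linear in the total stress tensor, so extra fields can enhance lensing only through their own stress~\cite{BS}. If stars lens with $G_N$ and a galaxy with $G_N(1+\alpha)$, the fields must supply $\alpha$ times the mass of the matter. For a universal $\alpha$, their stress must be of first order in the source. The stress of an ordinary Proca field is of second order. The term $s\,n_\mu n_\nu$ in (\ref{Theta}) is of first order, and this is the reason for centering the mass term on $n_\mu$.

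\section{Constraints and Positive Energy}

A first order energy density can be negative, so we must show that the theory is nevertheless free of ghosts. No weak field approximation is made in this section.

We consider isolated systems, with $\Lambda=0$ and $\theta\to0$ at infinity, and choose $t=\tau$. The slices are complete and connected, with no boundary and one asymptotically flat end. Let ${\cal R}$ be their scalar curvature and $A_{ij}$ the traceless part of their extrinsic curvature. We write $\rho=T_{\mu\nu}n^\mu n^\nu$ and $\varrho=\rho+T^i{}_i$, and assume
\begin{equation}
\rho\ge0,\qquad\varrho\ge0 .
\end{equation}
The falloff conditions are $h_{ij}-\delta_{ij}=O(r^{-1})$; $A_{ij},E_i,v_i=O(r^{-2})$; and $s,\rho,\varrho=O(r^{-3-\epsilon})$ for some $0<\epsilon<1$. Each derivative improves the decay by one power.

Up to a divergence, $16\pi G_N$ times the Lagrangian density of $S_G+S_\phi$ is
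\begin{equation}
N\sqrt h\Big[A_{ij}A^{ij}-\frac43\theta K+\frac23\theta^2+{\cal R}+\nu^i\partial_i\theta+2\sigma E^2-\sigma B_{ij}B^{ij}+2\sigma m^2(s^2-v^2)\Big].
\end{equation}
Here $v_i=\phi_i$ and $\phi_0=-N(1+s)+N^iv_i$, where $N^i$ is the shift, and $NE_i=\dot v_i-\partial_i\phi_0-N^jB_{ji}$. The coefficient $2/3$ in (\ref{SG}) has cancelled the $K^2$ term. The momenta conjugate to $h_{ij}$ and $v_i$ are
\begin{equation}
p^{ij}=\sqrt h\Big(A^{ij}-\frac23\theta h^{ij}\Big),\qquad \Pi^i=4\sigma\sqrt h\,E^i .
\end{equation}
The trace $p=-2\sqrt h\,\theta$ eliminates $\theta$, and the multiplier $\nu^i$ then imposes $p=0$. The field $s$ is eliminated by its own equation, $s=D_iE^i/m^2$. The Legendre transformation gives
\begin{equation}
\label{Ham}
H=\frac{1}{16\pi G_N}\int d^3x\,(N{\cal H}+N^i{\cal H}_i+\xi p)+{\cal E},
\end{equation}
where $\xi$ is a multiplier, ${\cal H}_i$ generates spatial diffeomorphisms, and
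\begin{equation}
\label{constraint}
\frac{\cal H}{\sqrt h}=A_{ij}A^{ij}-{\cal R}+4\sigma D_iE^i+2\sigma E^2+\sigma B_{ij}B^{ij}+2\sigma m^2(s^2+v^2)+16\pi G_N\rho .
\end{equation}
The surface term ${\cal E}$ must cancel the boundary variations of $-{\cal R}$ and $4\sigma D_iE^i$. For $N\to1$ and $N^i\to0$, this fixes the total energy in terms of the ADM mass:
\begin{equation}
\label{energy}
{\cal E}=M_{\rm ADM}-\frac{\sigma}{4\pi G_N}\oint_\infty E^idS_i .
\end{equation}

Both results of this section rest on the operator
\begin{equation}
L=-D^2+\sigma\big(\lambda D_iE^i+\lambda^2E^2\big)+P,
\end{equation}
where $\lambda$ is a constant and $0\le P=O(r^{-3-\epsilon})$. For $f=O(r^{-\beta})$ with $1/2<\beta<1$, integration by parts gives $\int\sqrt h\,fLf=Q[f]$, where
\begin{equation}
\label{Q}
Q[f]=\int d^3x\sqrt h\Big[(1-\sigma)|Df|^2+\sigma|Df-\lambda fE|^2+Pf^2\Big].
\end{equation}
Since $0<\sigma<1$, $L$ has no decaying kernel. A Laplacian with such a potential is Fredholm of index zero from the weighted space of functions of order $r^{-\beta}$ to that of order $r^{-\beta-2}$~\cite{Bartnik}. Hence $L$ is invertible. In particular, $Lf=0$ has a unique solution tending to $1$, and it has the expansion $f=1+f_1/r+o(1/r)$. The function $f_-=\min(f,0)$ has compact support, and multiplying the equation by it gives $Q[f_-]=0$. So $f\ge0$, and the strong maximum principle gives $f>0$.

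We now count the degrees of freedom. The constraint $p$ generates the rescaling $\delta h_{ij}=\varepsilon h_{ij}$, $\delta p^{ij}=-\varepsilon p^{ij}$, with $v_i$, $\Pi^i$ and the canonical matter variables fixed. Including the factor $\sqrt h$, the terms $A_{ij}A^{ij}$, $D_iE^i$, $E^2$, $B_{ij}B^{ij}$, $s^2$ and $v^2$ have the weights $-\frac32$, $0$, $-\frac12$, $-\frac12$, $-\frac32$ and $\frac12$. For the other two terms,
\begin{equation}
\delta(\sqrt h\,{\cal R})=\sqrt h\Big(\frac12\varepsilon{\cal R}-2D^2\varepsilon\Big),\qquad \delta(\sqrt h\,\rho)=-\frac12\sqrt h\,\varepsilon\,T^i{}_i .
\end{equation}
Adding these and eliminating ${\cal R}$ with ${\cal H}=0$, we find $\delta{\cal H}=-2\sqrt h\,L\varepsilon$, with
\begin{equation}
\lambda=1,\qquad P=A_{ij}A^{ij}+\frac{\sigma}{2}B_{ij}B^{ij}+2\sigma m^2s^2+4\pi G_N\varrho\ \ge0 .
\end{equation}
The bracket $\{p,{\cal H}\}$ is therefore invertible. Since $\{p,p\}=0$, the pair $(p,{\cal H})$ is second class whatever the value of $\{{\cal H},{\cal H}\}$. Preservation of $p=0$ gives $LN=0$, which determines a unique positive lapse. Preservation of ${\cal H}=0$ then determines $\xi$ by inverting $L$, and no further constraints arise. The variables $(h_{ij},p^{ij},v_i,\Pi^i)$ have 18 components, subject to three first class and two second class constraints. Thus, \emph{at every point of the constraint surface, there are $(18-6-2)/2=5$ degrees of freedom besides those of matter.}

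For the energy we use the Riemannian positive mass theorem~\cite{SY}: a complete asymptotically flat three-manifold with integrable, nonnegative scalar curvature has nonnegative ADM mass, and the mass vanishes only for Euclidean space. Take $\lambda=1/2$ and $P=0$, and let $f>0$ solve $Lf=0$ with $f\to1$. The metric $\hat h_{ij}=f^4h_{ij}$ is complete, and its scalar curvature is
\begin{equation}
\hat{\cal R}=f^{-5}({\cal R}f-8D^2f)=f^{-4}\big({\cal R}-4\sigma D_iE^i-2\sigma E^2\big).
\end{equation}
This is integrable and nonnegative by (\ref{constraint}). The mass $\hat M=M_{\rm ADM}+2f_1/G_N$ is therefore nonnegative. Integrating $fLf=0$ and keeping the boundary terms gives
\begin{equation}
4\pi f_1+\frac{\sigma}{2}\oint_\infty E^idS_i+Q[f]=0 .
\end{equation}
Substitution in (\ref{energy}) yields
\begin{equation}
\label{positive}
{\cal E}=\hat M+\frac{Q[f]}{2\pi G_N}\ \ge0 .
\end{equation}
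If ${\cal E}=0$, then $Q[f]=0$ forces $f=1$ and $E_i=0$, and $\hat M=0$ makes the slice flat. Eq.~(\ref{constraint}) then gives $A_{ij}=v_i=\rho=0$. Thus, \emph{the total energy is nonnegative, and it vanishes only for flat, empty data.}

The conformal method is that of Garfinkle and Jacobson~\cite{GJ}, who had to assume a maximal slice. Here $p=0$ is a constraint, so the result covers all solutions with the stated falloff. The geometric inequality itself is a case of the $X$-positive mass theorem of Mantegazza and Oronzio, with $X^i=-2\sigma E^i$, which McCormick has proved by conformal reduction~\cite{XADM}.

\section{Weak Field Solution}

We linearize about Minkowski space, with $\phi_\mu=n_\mu$ in the background, for an arbitrary conserved source. Perturbations decay at spatial infinity. Eq.~(\ref{Theta}) reduces to
\begin{equation}
\Theta_{00}=2\sigma m^2s,\qquad\Theta_{0i}=\partial_i\chi,\qquad\Theta_{ij}=\dot\chi\,\delta_{ij}.
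\end{equation}
This tensor has no transverse part and no anisotropic stress. The vector and tensor perturbations of the metric are therefore those of GR, and gravitational waves travel at the speed of light. For the scalar perturbations we use the Newtonian gauge,
\begin{equation}
ds^2=-(1+2\Phi)dt^2+(1-2\Psi)d\vec x^2,\qquad\tau=t+\eta,
\end{equation}
in which
\begin{equation}
\label{Glin}
G_{00}=2\nabla^2\Psi,\quad G_{0i}=2\partial_i\dot\Psi,\quad G_{ij}=2\ddot\Psi\delta_{ij}+(\delta_{ij}\nabla^2-\partial_i\partial_j)(\Phi-\Psi).
\end{equation}
The traceless $ij$ equation shows that both potentials differ from their GR values by the same function $\psi$. The remaining equations relate $\psi$ to $s$ and $\chi$:
\begin{equation}
\label{shift}
\Phi=\Phi_{\rm GR}+\psi,\qquad\Psi=\Psi_{\rm GR}+\psi,\qquad\nabla^2\psi=\sigma m^2s,\qquad\chi=2\dot\psi .
\end{equation}

The normal has components $n_0=-(1+\Phi)$ and $n_i=-\partial_i\eta$, so $K=-3\dot\Psi-\nabla^2\eta$. Since $\theta=0$, we also have $K=-3\chi/2=-3\dot\psi$. Hence $\nabla^2\eta=-3\dot\Psi_{\rm GR}$. The $00$ equation of GR and the trace of its $ij$ equation give $\nabla^2\Phi_{\rm GR}=4\pi G_N\varrho-3\ddot\Psi_{\rm GR}$. It follows that
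\begin{equation}
\label{Phirho}
\Phi_{\rm GR}-\dot\eta=\Phi_\varrho,\qquad\text{where}\quad\nabla^2\Phi_\varrho=4\pi G_N\varrho .
\end{equation}

We write $v_i=\partial_i\zeta+v_i^T$, with $\partial_iv_i^T=0$. Then
\begin{equation}
\label{U}
B_{0i}=\partial_iU+\dot v_i^T,\qquad U=\dot\zeta+s+\Phi-\dot\eta,
\end{equation}
and (\ref{Proca}) becomes
\begin{equation}
\label{Procalin}
\nabla^2U=m^2s,\qquad\dot U=-m^2\zeta,\qquad(\partial_t^2-\nabla^2+m^2)v_i^T=0 .
\end{equation}
The transverse modes are not sourced. Comparison with (\ref{shift}) gives $\psi=\sigma U$. We insert $s$ and $\zeta$ from (\ref{Procalin}) into (\ref{U}) and use $\Phi-\dot\eta=\Phi_\varrho+\sigma U$. With (\ref{params}), the result is
\begin{equation}
\label{master}
(\partial_t^2-\nabla^2+\mu^2)\psi=\alpha\mu^2\Phi_\varrho .
\end{equation}
The whole linear departure from GR is described by this Klein--Gordon equation. The five modes are two massless gravitons, two transverse modes of mass $m$ and one longitudinal mode of mass $\mu$.

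For a static nonrelativistic source, $\Phi_{\rm GR}=\Psi_{\rm GR}=\Phi_\varrho$ is the Newtonian potential. In Fourier space,
\begin{equation}
\Phi=\Psi=-\frac{4\pi G_N\rho}{k^2}\Big(1+\frac{\alpha\mu^2}{k^2+\mu^2}\Big)=-4\pi G_N\rho\Big(\frac{1+\alpha}{k^2}-\frac{\alpha}{k^2+\mu^2}\Big),
\end{equation}
that is,
\begin{equation}
\label{main}
\Phi=\Psi=\Phi_{\rm MOG}.
\end{equation}

For a source moving with constant velocity $\vec V$ relative to the foliation, (\ref{master}) gives
\begin{equation}
\psi=-\frac{4\pi G_N\alpha\mu^2\varrho}{k^2[k^2+\mu^2-(\vec k\cdot\vec V)^2]} .
\end{equation}
The bracket is positive for all $V<1$, so there is no wake or Cherenkov drag. Motion changes the response of each Fourier mode by at most the fraction $V^2/(1-V^2)$, which is of order $10^{-6}$ for galaxies. The potential therefore travels with the source. For a point source with $\int d^3x\,\varrho=M$, we bound the bracket below by $(1-V^2)k^2$ and use $\int d^3k\,(1-\cos\vec k\cdot\vec x)/k^4=\pi^2r$. At a distance $r$ from the source, this gives
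\begin{equation}
\label{localbound}
0\le\psi(\vec x)-\psi(0)\le\frac{\alpha\mu^2r^2}{2(1-V^2)}\,\frac{G_NM}{r}.
\end{equation}

The interaction energy of $\psi$ with matter is $\int d^3x\,\varrho\psi$, so a periodic source loses the additional power ${\cal P}=-\langle\int d^3x\,\varrho\dot\psi\rangle$. For $\varrho={\rm Re}(\varrho_\omega e^{-i\omega t})$ with $\omega>\mu$, the retarded solution is $\psi_\omega=-4\pi G_N\alpha\mu^2\varrho_\omega/k^2[k^2+\mu^2-(\omega+i0)^2]$. Its pole gives
\begin{equation}
{\cal P}=\frac{G_N\alpha\mu^2\omega}{2k}\int\frac{d\Omega}{4\pi}\,|\varrho_\omega(\vec k)|^2,\qquad k^2=\omega^2-\mu^2 .
\end{equation}
Let $I_{ij}=\int d^3x\,\rho x_ix_j$, with trace $I$ and traceless part $Q_{ij}$. By conservation of $T_{\mu\nu}$, the mass and its dipole moment do not oscillate, and $\int d^3x\,T^i{}_i=\ddot I/2$. For a source small compared with the wavelength, it follows that $\varrho_\omega(\vec k)=-\frac12(\omega^2I+k^ik^jI_{ij})_\omega$. When $\omega\gg\mu$, the angular average gives
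\begin{equation}
\label{power}
{\cal P}=G_N\alpha\mu^2\Big\langle\frac49\ddot I^2+\frac1{30}\ddot Q_{ij}\ddot Q_{ij}\Big\rangle .
\end{equation}
There is no dipole term. Both remaining terms are suppressed by $\alpha\mu^2/\omega^2$ relative to the GR quadrupole formula with comparable moments. This factor is $3\times10^{-17}$ at the orbital frequency of PSR B1913+16. Eq.~(\ref{power}) is a result of the linear theory and does not include the self-gravity of the stars.

The construction extends to any finite sum of repulsive Yukawa terms. Suppose the desired static response is $F(z)=1+\sum_j\alpha_j\mu_j^2/(z+\mu_j^2)$, with $z=k^2$, $\alpha_j>0$ and distinct $\mu_j$. Taking several copies of (\ref{Sphi}) gives $U_a=m_a^2\Phi/(z+m_a^2)$ and $\psi=\sum_a\sigma_aU_a$, so we need
\begin{equation}
1-\frac{1}{F(z)}=\sum_a\frac{\sigma_am_a^2}{z+m_a^2}.
\end{equation}
The function $F$ is strictly decreasing between its poles and tends to $1$ at infinity. It therefore has one simple zero $z=-m_a^2<0$ to the left of each pole, and the residues $-1/F'(-m_a^2)$ are positive. This gives the required expansion with $\sigma_a>0$ and $\sum_a\sigma_a=1-1/F(0)<1$. Eq.~(\ref{Q}) then holds with one square for each field, so the energy is again nonnegative and each field adds three degrees of freedom.

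\section{Deflection of Light}

Photons follow null geodesics of $g_{\mu\nu}$. To first order, a ray with impact parameter $b$ is deflected by $\Delta\phi=\partial_b\int dz\,(\Phi+\Psi)$. We use (\ref{main}) together with $\int dz\,e^{-\mu r}/r=2{\rm K}_0(\mu b)$ and ${\rm K}_0'=-{\rm K}_1$, where ${\rm K}_n$ are modified Bessel functions. For a point mass,
\begin{equation}
\label{deflection}
\Delta\phi=\frac{4G_NM}{b}\Big[1+\alpha-\alpha\mu b\,{\rm K}_1(\mu b)\Big].
\end{equation}
The function $x{\rm K}_1(x)$ decreases from $1$ to $0$, since its derivative is $-x{\rm K}_0(x)$. The screening factor assumed in Ref.~\cite{Moffat14} is thus replaced by the derived expression
\begin{equation}
C(b)=1-\frac{\alpha}{1+\alpha}\,\mu b\,{\rm K}_1(\mu b).
\end{equation}
It rises monotonically from $1/(1+\alpha)$ to $1$, and it depends on distance rather than on density.

For $x=\mu b\ll1$, the bracket in (\ref{deflection}) is $1+\frac12\alpha x^2[\ln(2/x)-\gamma_E+\frac12]+\dots$, where $\gamma_E$ is Euler's constant. At the solar limb $x=9.5\times10^{-13}$, so the GR value $1.75''$ is changed by a fraction of about $10^{-22}$. The bracket is $1.1$ at $b=2$ kpc and $9.5$ at $b=100$ kpc.

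The constant $\psi(0)$ can be removed by rescaling the coordinates. By (\ref{localbound}), the potentials that govern orbits and the Shapiro delay then differ from those of GR by at most the fraction $2\times10^{-19}(r/{\rm AU})^2$. This includes the effect of the Sun's motion through the foliation.

Nonlinear terms do not spoil the agreement. Consider any regular, static, asymptotically flat solution without a horizon, with $\tau=t$ and $\phi_\mu dx^\mu=-Ydt$, where $N,Y\to1$ at infinity. Then $\chi=v_i=0$, $E_i=\partial_iY/N$ and $s=Y/N-1$. Gauss's law reads
\begin{equation}
D_i(N^{-1}D^iY)=m^2(Y/N-1).
\end{equation}
If $Y$ exceeded $\sup N$, it would have an interior maximum at which the left side is nonpositive and the right side is positive. The same argument applies to a minimum. Hence $\inf N\le Y\le\sup N$, and
\begin{equation}
|s|\le\delta,\qquad\delta=\frac{\sup N}{\inf N}-1 .
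\end{equation}
In spherical symmetry, Gauss's law also gives $|E|\le m^2\ell\delta$, where $\ell$ is the ratio of enclosed volume to area. The nonzero components of (\ref{Theta}) are
\begin{equation}
\Theta_{\mu\nu}n^\mu n^\nu=\sigma E^2+\sigma m^2(2s+s^2),\qquad\Theta_{ij}=\sigma(E^2h_{ij}-2E_iE_j)+\sigma m^2s^2h_{ij}.
\end{equation}
Every component in a static orthonormal frame therefore obeys the exact bound
\begin{equation}
\label{exactbound}
|\Theta_{\hat a\hat b}|\le\alpha\mu^2\,\delta\,(2+\delta+m^2\ell^2\delta).
\end{equation}
The density scale is $\alpha\mu^2/8\pi G_N=9\times10^{-19}\,{\rm g\,cm^{-3}}$. For the Sun $\delta\simeq10^{-5}$, so Einstein's equations hold throughout the planetary system up to a source of $2\times10^{-23}\,{\rm g\,cm^{-3}}$. Planetary ephemerides allow about $10^{-20}\,{\rm g\,cm^{-3}}$~\cite{PP}. Even for a neutron star with $\delta=1$, the bound is $3\times10^{-18}\,{\rm g\,cm^{-3}}$.

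The enhancement at large distance is also exact. For a static solution with the falloff of Section 4, $Y=N(1+s)$ gives $\oint_\infty E^idS_i=\oint_\infty D^iN\,dS_i$. The right side is $4\pi G_N$ times the Komar mass, which equals the ADM mass for a static metric whose sources decay this fast~\cite{Beig}. Eq.~(\ref{energy}) becomes ${\cal E}=(1-\sigma)M_{\rm ADM}$, or
\begin{equation}
M_{\rm ADM}=(1+\alpha){\cal E}.
\end{equation}
A static body of any compactness thus deflects distant rays by $4G_N(1+\alpha){\cal E}/b$.

\section{Lensing}

Lenses lie at cosmological distances, so we now linearize about a flat Friedmann universe with scale factor $a$ and Hubble rate $H$. The background has $w_\mu=0$, $\nu^\mu=0$ and $\theta=K=3H$. Then $\Theta_{\mu\nu}=0$, and the Friedmann equations are those of GR with the constant $G_N$.

We use the metric $ds^2=-(1+2\Phi)dt^2+a^2(1-2\Psi)d\vec x^2$ and the wavenumber $k_a=k/a$. To first order, $\Theta_{\mu\nu}/8\pi G_N$ is a fluid perturbation with no anisotropic stress. Its density and its momentum density $\partial_iq_\Theta$ are given by
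\begin{equation}
8\pi G_N\,\delta\rho_\Theta=2\sigma m^2s-3H\chi,\qquad 8\pi G_N\,q_\Theta=-\chi .
\end{equation}
For matter without anisotropic stress, it follows that $\Phi=\Psi$ on all scales. The Einstein constraints are
\begin{equation}
\label{FRWconstraints}
-k_a^2\Psi=4\pi G_N(\delta\rho-3Hq)+\sigma m^2s,\qquad\dot\Psi+H\Phi=-4\pi G_Nq+\frac{\chi}{2},
\end{equation}
where $\delta\rho$ and $q$ refer to matter. With $U$ defined as in (\ref{U}), the vector equation gives $-k_a^2U=m^2s$ and $\dot U+HU=-m^2\zeta$. Hence $\Psi=\Phi_N+\psi$, where $\psi=\sigma U$ and $-k_a^2\Phi_N=4\pi G_N(\delta\rho-3Hq)$.

The perturbations of $K$ and $\theta$ are $k_a^2\eta-3(\dot\Psi+H\Phi)$ and $3\dot H\eta$. We insert them in $K=\theta-3\chi/2$ and use (\ref{FRWconstraints}), whereupon $\chi$ cancels. Eliminating $s$ and $\zeta$ from (\ref{U}) as before, we obtain
\begin{equation}
\label{FRWmaster}
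\partial_t(\dot\psi+H\psi)+(k_a^2+\mu^2)\psi=\alpha\mu^2(\Phi_N-\dot\eta),\qquad(k_a^2-3\dot H)\eta=-12\pi G_Nq .
\end{equation}
For nonrelativistic matter well inside the horizon, evolving on the Hubble time, the time derivative terms are smaller than the others by a factor of order $H^2/k_a^2$. Apart from free oscillations, which we take to be unexcited, the solution is
\begin{equation}
-k_a^2\Phi=-k_a^2\Psi=4\pi G_N\Big(1+\frac{\alpha\mu^2}{k_a^2+\mu^2}\Big)\delta\rho .
\end{equation}
This is the coupling used in Ref.~\cite{Moffat26}, and here it governs light as well as matter.

In position space, the lens acts as the density $\rho+\alpha\mu^2\rho*(e^{-\mu r}/4\pi r)$, where $*$ denotes convolution. For a thin lens of surface density $\Sigma$, projection along the line of sight gives the convergence
\begin{equation}
\label{kappa}
\kappa(\vec x)=\frac{1}{\Sigma_{\rm crit}}\Big[\Sigma(\vec x)+\frac{\alpha\mu^2}{2\pi}\int d^2x'\,{\rm K}_0(\mu|\vec x-\vec x'|)\,\Sigma(\vec x')\Big],\qquad
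\Sigma_{\rm crit}=\frac{D_s}{4\pi G_ND_lD_{ls}} .
\end{equation}
Here $D_l$, $D_s$ and $D_{ls}$ are the angular diameter distances to the lens, to the source and between them. The kernel has total weight $\alpha$, so $\kappa\to(1+\alpha)\Sigma/\Sigma_{\rm crit}$ for structures much larger than $1/\mu$.

Since stars and photons respond to the same potential, the ratio of lensing mass to dynamical mass is $1$ at every radius. At radii well below $1/\mu$, this ratio is $1+\alpha$ for null geodesics in STVG and $1+\alpha/2$ in Ref.~\cite{RM}. For the galaxy ESO 325-G004, it has been measured at about 2 kpc to be $(1+\gamma)/2$ with $\gamma=0.97\pm0.09$~\cite{Collett}. This agrees with the present theory, whereas the other two expressions would require $\alpha\ll1$ in a giant galaxy.

\section{Conclusions}

The aim of Ref.~\cite{Moffat14} was to obtain the GR deflection of light for the Sun together with enhanced lensing by galaxies and clusters. A conformal coupling does not provide this, but the action (\ref{SG})--(\ref{Sphi}) does, with universal values of $\alpha$ and $\mu$. It gives the deflection law (\ref{deflection}), the convergence (\ref{kappa}) and equal lensing and dynamical masses. Beyond linear order, we have established the count of five degrees of freedom, the positivity of the energy (\ref{positive}) and the bound (\ref{exactbound}).

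The theory differs from STVG, and the price is a preferred foliation on which some fields obey elliptic equations. We have made no fit to data. The model inherits both the successes of the law (\ref{MOGpot}) and its reported difficulties, such as the rotation curve of the Milky Way~\cite{Negrelli}. The vector field has no background density, and we do not claim that it replaces dark matter in the microwave background. The well-posedness of the nonlinear evolution, black hole solutions and the radiation from strongly self-gravitating binaries remain to be studied.

\end{document}
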